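\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{Finite-$N$ Wilsonian beta functions in Yang-Mills theory on surface operators of arbitrary holonomy, and localization on the fixed points of the renormalization semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bochicchio argued that large-$N$ $SU(N)$ Yang-Mills ($YM$) theory in anti-selfdual variables localizes on surface operators with $Z_N$ holonomy, and that the Wilsonian beta function of the localized measure is one-loop exact. We compute the cutoff dependence of the localized measure for arbitrary holonomy, at finite $N$ and for every simple gauge group. There are up to $\mathrm{rk}\,G+1$ Wilsonian couplings instead of one. All their beta functions are one-loop exact, and the new ones are explicit cubic polynomials in the holonomy. The same polynomials make the holonomy run in the full $YM$ theory, by a gradient flow on the Weyl alcove. To all orders of perturbation theory there is a unique redefinition of the holonomy for which this flow is one-loop exact too. The flow generates a semigroup with exactly one fixed point on each face of the alcove, and almost every orbit reaches a vertex in finite time. For $SU(N)$ the semigroup thus contracts the Haar measure to the uniform measure on $Z_N$, with no assumption of unbroken gauge symmetry. Every other simple group also has stable fixed points that are not central.
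\end{abstract}

\section{Introduction}

Localization replaces an integral by data attached to the fixed points of a flow. Its prototype is the Duistermaat-Heckman formula \cite{DH}. Witten carried the idea to supersymmetric ($SUSY$) gauge theory \cite{W}, and Nekrasov used it to evaluate the $\mathcal N=2$ partition function \cite{N}. In $SUSY$ theories a suitably defined Wilsonian coupling runs at one loop only, while the canonical coupling in general does not \cite{NSVZ,AM}.

Bochicchio proposed an analogue for pure $SU(N)$ $YM$ theory at large $N$ \cite{B1,B2}. He takes the anti-selfdual ($ASD$) curvature as the integration variable and argues that, for twistor Wilson loops, the measure reduces to connections whose $ASD$ curvature is supported on surfaces. The holonomy around these surface operators is restricted to $Z_N$ by requiring that the gauge group be unbroken. The resulting measure is a product of determinants, and its Wilsonian beta function is one-loop exact. Without surface operators, the one-loop exact flow of the instanton weight in selfdual $YM$ theory \cite{CS} is now known at finite $N$, from diagrams \cite{LPR} and from an index theorem on twistor space \cite{BC}.

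All these results concern a single coupling. A surface operator carries further couplings, the eigenvalues of its holonomy \cite{KM,GW}, and less is known about them. Kronheimer and Mrowka counted the zero modes of the corresponding singular instantons \cite{KM}. In the abelian theory, charged matter screens an Aharonov-Bohm flux logarithmically \cite{GLP}, and the induced currents and defect central charges of free scalars and fermions are known \cite{BCPRS}. For gluons the closest work is by Diakonov \cite{D}, who found that $Z_2$ flux minimizes the one-loop potential of an $SU(2)$ vortex; see also \cite{DM}. His potential is the term without derivatives in the effective action, computed with regular modes for all components of the gluon. It differs from the function that drives the flow below.

The aim of this paper is to determine the beta functions of all these couplings in pure $YM$ theory. They are governed by one polynomial,
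\begin{equation}\label{v}
v(x)=(1-2x)\Big(1+\frac{x(1-x)}{3}\Big)=1-\frac53x-x^2+\frac23x^3 .
\end{equation}
In Section 2 we obtain the exact Wilsonian beta functions of the localized measure, Eq.(\ref{wils}), for any simple group and any holonomy. The Wilsonian beta function of \cite{B1,LPR,BC} is the first of them. In Section 3 we pass to the full theory. We show that the flow of the holonomy is one-loop exact in a unique scheme, Eq.(\ref{exact}), and we classify its fixed points and their basins. The $Z_N$ holonomies then appear as the attractors of the flow. To our knowledge the gluonic function $v$ and these consequences are new.

Our derivation of the cutoff dependence is at the usual level of rigor of renormalization theory: it relies on the locality of ultraviolet divergences. The statements about the flow are then proved mathematically. Their physical interpretation at the boundary of a face of the alcove needs one non-perturbative assumption, stated in Section 3. We do not claim that the localized measure reproduces observables of the full theory, and we neither use nor derive the canonical beta function of $NSVZ$ type proposed in \cite{B1}.

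\section{Wilsonian beta functions in pure $YM$ theory localized on surface operators of arbitrary holonomy}

Let $G$ be compact, simple and simply connected, with dual Coxeter number $h$. We normalize the invariant product so that long roots have squared length $2$, and use it to identify the Cartan algebra with its dual. Then
\begin{equation}\label{kill}
\sum_{\rho>0}\rho(\xi)\rho(\xi')=h\,(\xi,\xi'),
\end{equation}
where the sum is over the positive roots. For $SU(N)$, $(\xi,\xi')=\mathrm{Tr}_f\,\xi\xi'$ and $h=N$.

Space-time is a flat torus with local coordinates $z=x_0+ix_1=re^{i\phi}$ and $u=x_2+ix_3$, and $D_\mu=\partial_\mu+iA_\mu$. The surface operator on $\Sigma=\{z=0\}$ is the condition $A=\alpha\,d\phi+\dots$ as $r\to0$. For a lattice of parallel surfaces the surface terms below simply add. The conjugacy class of the holonomy $e^{2\pi i\alpha}$ is labelled by a point of the alcove
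\[
\mathcal A=\{\alpha:\ 0\le\rho(\alpha)\le1\ \text{ for all }\rho>0\},
\]
a simplex of dimension $\mathrm{rk}\,G$. By a face we mean a relatively open face; the interior and the vertices are included. We denote by $\Phi_\alpha$ the set of positive roots with $0<\rho(\alpha)<1$. The other roots belong to the centralizer $L$ of the holonomy, and the corresponding fields are smooth at $\Sigma$ in a suitable gauge. The center $\mathfrak z$ of the Lie algebra of $L$ is the tangent space to the face of $\alpha$.

We define
\begin{gather}
E=\frac1{16\pi^2}\int(F_{\mu\nu},F_{\mu\nu})\,d^4x,\qquad
Q=\frac1{16\pi^2}\int(F_{\mu\nu},\tilde F_{\mu\nu})\,d^4x,\nonumber\\
l=-\frac1{2\pi}\int_\Sigma F_{01}\big|_{\mathfrak z}\,dx_2\,dx_3 .
\end{gather}
The delta function in the curvature is omitted throughout. Its square would only add a field-independent surface tension. The $YM$ action is $E/\epsilon$, where $\epsilon=g^2/8\pi^2$, and the 't Hooft coupling is $g^2N$.

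If $\alpha$ is varied within its face, the action of a classical solution changes only by the boundary term at $r=0$. With $\delta A=\delta\alpha\,\chi(r)\,d\phi$ and $\chi(0)=1$ we have $\delta F_{01}=\delta\alpha\,\chi'/r$, and integration by parts gives
\begin{equation}\label{var}
\delta E=(\delta\alpha,l).
\end{equation}
When $F^-=F-\tilde F$ vanishes we have $E=Q$ and $F_{01}=F_{23}$, so that $l$ is a topological charge. For $\alpha$ in the interior of $\mathcal A$, $l$ then lies in the coroot lattice and $Q=k+(\alpha,l)$ with $k$ an integer \cite{KM}.

As in \cite{B1}, we write $E=Q+\frac1{32\pi^2}\int(F^-_{\mu\nu},F^-_{\mu\nu})\,d^4x$, and we let the coefficients of the topological charges be independent Wilsonian couplings. Sending $g\to0$ in the remaining term contracts the measure onto $F^-=0$ away from $\Sigma$. The localized measure is therefore
\begin{equation}\label{loc}
Z=\int\delta A\ \delta(F^-)\,\exp\Big(-\frac{8\pi^2}{g_W^2}Q-(\zeta_W,l)\Big).
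\end{equation}
Here $\alpha$ is a fixed parameter and $\zeta_W\in\mathfrak z\otimes\mathbb C$. The imaginary part of $\zeta_W$ is the surface theta angle of \cite{GW}.

Let $T$ be the linearization of $F^-$ together with the background gauge condition $D_\mu a_\mu$. With the usual normalization $T^*T=\Delta_1$, where
\[
\Delta_1a_\mu=-D^2a_\mu-2i[F_{\mu\nu},a_\nu],\qquad \Delta_0=-D^2 .
\]
Near a regular point of the moduli space, the integral of the delta function is exactly a Jacobian. The density on the moduli space is thus
\begin{equation}\label{dens}
\Lambda^{n_b}\,\mathrm{Det}'^{-1/2}(\Delta_1)\,\mathrm{Det}(\Delta_0),
\end{equation}
where $n_b$ is the number of zero modes and $\Lambda$ is the cutoff. There are no higher loops. In the full theory the same expression is the one-loop factor around any classical solution. With a proper-time cutoff $t>\Lambda^{-2}$, and apart from field-independent power divergences, it scales as $\Lambda^C$, where
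\[
C=\big[\mathrm{Tr}\,e^{-t\Delta_1}-2\,\mathrm{Tr}\,e^{-t\Delta_0}\big]_{t^0}.
\]

Our basic result is that, for every solution of the $YM$ equations,
\begin{equation}\label{C}
C=\frac{11}{3}\,h\,E+\sum_{\rho\in\Phi_\alpha}v\big(\rho(\alpha)\big)\,\rho(l).
\end{equation}
The proof has three steps. We fix the boundary conditions at $\Sigma$, reduce the problem to a constant abelian field, and compute the heat trace in that field exactly.

\medskip
We begin with the boundary conditions. Consider the complex component of a field along a root $\rho\in\Phi_\alpha$, and set $x=\rho(\alpha)$. Its partial waves have covariant angular momentum $j\in\mathbb Z+x$ and behave as $r^{\nu_j}$, with $\nu_j=\pm j$. For $c\in\mathbb Z+x$ with $-1<c<2$, we define the boundary condition of type $c$ by
\begin{equation}\label{bc}
\nu_j=j\quad\text{for } j\ge c,\qquad \nu_j=-j\quad\text{for } j\le c-1 .
\end{equation}
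All these modes are square integrable at $r=0$, since $\nu_j>-1$.

Gauge parameters and ghosts must be bounded, so they have type $x$. The same holds for $a_u$ and $a_{\bar u}$, which transform by derivatives along $\Sigma$. Near $\Sigma$, on the $j$-th wave,
\[
D_{\bar z}=\tfrac12e^{i\phi}(\partial_r-j/r),\qquad D_z=\tfrac12e^{-i\phi}(\partial_r+j/r).
\]
By the recursion relations of the Bessel functions, $D_{\bar z}$ raises the type by one and $D_z$ lowers it by one. Gauge invariance therefore requires
\begin{equation}\label{types}
a_{\bar z}\ \text{of type } x+1,\qquad a_z\ \text{of type } x-1 .
\end{equation}
Each of these two components has one unbounded mode, $r^{-x}$ and $r^{x-1}$ respectively. These modes are the derivatives of the gauge parameters $r^{1-x}e^{-i\phi}$ and $r^x$, so they cannot be discarded.

\medskip
We next use locality, by which $C$ is the integral of gauge-invariant densities of dimension four in the bulk and two on $\Sigma$. The bulk term is the standard $\frac{11}3hE$ \cite{tH}. On $\Sigma$ the densities are built from the coefficients in the expansion of the background near $r=0$.

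The unbounded modes are pure gauge. The other coefficients along the roots in $\Phi_\alpha$ have dimension at least $1+|j|>1$. The holonomy acts on them non-trivially, so an invariant contains at least two of them and has dimension greater than two. The only invariants of dimension two that respect rotations are then the projections of $F_{01}$ and $F_{23}$ on $\mathfrak z$. The reflection $x_3\to-x_3$ preserves $\alpha$ and the boundary conditions, and it excludes $F_{23}$.

Hence the surface term is linear in $l$, with a coefficient that depends only on $\alpha$. We may compute this coefficient in the background
\[
A=\big(\alpha+\tfrac12r^2F_{01}\big)d\phi,\qquad F_{01}\in\mathfrak z\ \text{constant}.
\]
This background has unstable modes, but they play no special role in the expansion at small $t$.

\medskip
Finally we compute the trace. Set $B=\rho(F_{01})$; by linearity we may take $B>0$. The transverse part of $\Delta_1$ is $-D_\perp^2-2\sigma B$, with $\sigma=1$ on $a_{\bar z}$, $\sigma=-1$ on $a_z$, and $\sigma=0$ on $a_u$ and $a_{\bar u}$. The last two components cancel the ghosts. On the $j$-th wave
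\[
-D_\perp^2=-\partial_r^2-\frac1r\partial_r+\frac{j^2}{r^2}+jB+\frac{B^2r^2}4 ,
\]
with eigenvalues $B(2p+1+\nu_j+j)$, $p=0,1,\dots$, and Laguerre eigenfunctions \cite{ESV}. Put $\tau=Bt$ and $q=Br^2/2$. By the Hille-Hardy formula, the diagonal of the radial heat kernel is
\[
\frac{e^{-j\tau}}{2\sinh\tau}\,e^{-q\coth\tau}\,I_{\nu_j}\Big(\frac q{\sinh\tau}\Big)\,dq .
\]
We regulate the area of the plane by a factor $e^{-\delta q}$ and define $\eta$ by $\cosh\eta=\cosh\tau+\delta\sinh\tau$. For $\nu>-1$ we have $\int_0^\infty e^{-y\cosh\eta}I_\nu(y)\,dy=e^{-\nu\eta}/\sinh\eta$, so the $j$-th wave contributes $e^{-j\tau-\nu_j\eta}/(2\sinh\eta)$. The sum over the two series in Eq.(\ref{bc}) is
\begin{equation}
\frac1{2\sinh\eta}\left[\frac{e^{-c(\eta+\tau)}}{1-e^{-(\eta+\tau)}}+\frac{e^{-(1-c)(\eta-\tau)}}{1-e^{-(\eta-\tau)}}\right].
\end{equation}
At $c=0$ this is the trace in the smooth Landau problem, that is, the bulk term. We subtract it and let $\delta\to0$, so that $\eta\to\tau$. What remains is the surface term
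\begin{align}
K_c(\tau)&=\frac1{2\sinh\tau}\left[c-\frac{1-e^{-2c\tau}}{1-e^{-2\tau}}\right]\nonumber\\
&=\frac{c(c-1)}2-\frac\tau3\,c(c-1)\Big(c-\frac12\Big)+O(\tau^2).
\end{align}
The spin multiplies it by $e^{2\sigma\tau}$, and the coefficient of $\tau$ becomes
\begin{equation}\label{kappa}
\kappa(c,\sigma)=c(c-1)\Big[\sigma-\frac13\Big(c-\frac12\Big)\Big].
\end{equation}
The directions along $\Sigma$ give a factor $1/(4\pi t)$ per unit area, and a complex component counts as two real ones. Each complex bosonic component therefore contributes
\begin{equation}\label{rule}
\frac{2}{4\pi}\,\kappa(c,\sigma)\int_\Sigma B=-\kappa(c,\sigma)\,\rho(l)
\end{equation}
to $C$. For the two components in Eq.(\ref{types}),
\begin{align*}
-\kappa(x+1,1)-\kappa(x-1,-1)&=\frac{(x-1)(x-2)(3+2x)-x(x+1)(5-2x)}6\\
&=v(x).
\end{align*}
This proves Eq.(\ref{C}).

\medskip
Three checks test the boundary conditions and the normalization.

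The first is the number of zero modes, $n_b=\mathrm{Tr}\,e^{-tT^*T}-\mathrm{Tr}\,e^{-tTT^*}$. For $F^-=0$ the operator $TT^*$ has no spin term. The four components of $Ta$ have types $x$, $x$, $x+1$ and $x-1$; the last two are $D_{\bar z}a_u-D_ua_{\bar z}$ and $D_za_{\bar u}-D_{\bar u}a_z$. Only the terms proportional to $\sigma$ survive in the difference, and they give $-x(x+1)+(x-1)(x-2)=2-4x$. Adding the bulk index $4hQ$, we find for $\alpha$ in the interior of $\mathcal A$
\begin{equation}
n_b=4hQ+\sum_{\rho>0}\big(2-4\rho(\alpha)\big)\rho(l)=4hk+2\sum_{\rho>0}\rho(l).
\end{equation}
The dependence on $\alpha$ cancels by Eq.(\ref{kill}). The result is the dimension formula of \cite{KM} on the torus.

The second check is free matter of weight $w$. By Eq.(\ref{rule}), a complex scalar of type $c$ contributes $\frac16c(1-c)(1-2c)\,w(l)$. A Weyl fermion, whose components have $(c+1,\frac12)$ and $(c,-\frac12)$ as type and spin, contributes
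\[
\tfrac12\big[\kappa(c+1,\tfrac12)+\kappa(c,-\tfrac12)\big]w(l)=\tfrac13c(1-c^2)\,w(l).
\]
The defect central charges found in \cite{BCPRS} are $\frac12c^2(1-c)^2$ for a complex scalar and $c^2(2-c^2)$ for a Dirac fermion. In both cases our coefficient is one sixth of their derivative with respect to $c$.

The third check is supersymmetry. Put $m=\frac13x(1-x)(1-2x)$, so that $v=1-2x+m$, and combine the weights $\pm\rho$. A bounded adjoint complex scalar adds $m$. Two gauginos inherit from $a_\mu$ the values $c=x$ and $c=x-1$, and together they add $-2m$. For $\mathcal N=2$ the total is $1-2x$. Since the bulk term is $2hQ$, we get $C=n_b/2$, as required by the cancellation of the non-zero modes. For $\mathcal N=4$ we add another bounded scalar, two more fermions, and the Higgs field of \cite{GW}. The latter has the boundary condition of its partner $a_z$ and contributes $m+2x-1$. The total is zero for every $x$, as required by conformal invariance.

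\medskip
We now return to Eq.(\ref{loc}). There $E=Q$, so $C$ is constant in each topological sector, and the factor $\Lambda^C$ can be absorbed in the Wilsonian couplings. This gives the exact beta functions of the localized measure:
\begin{equation}\label{wils}
\frac{\partial}{\partial\log\Lambda}\frac{8\pi^2}{g_W^2}=\frac{11}3h,\qquad
\frac{\partial\zeta_W}{\partial\log\Lambda}=\sum_{\rho\in\Phi_\alpha}v\big(\rho(\alpha)\big)\,\rho .
\end{equation}
For $SU(N)$ the first equation is $\beta_0=\frac1{(4\pi)^2}\frac{11}3$ for the 't Hooft coupling. This is the value of \cite{B1}, now for every $N$ and every holonomy. The second equation has $\dim\mathfrak z$ components. It is empty at a central holonomy, which is why only one coupling appears in \cite{B1}.

\section{One-loop exactness of the flow of the holonomy and localization on its fixed points}

In the full $YM$ theory the one-loop weight of a solution is $e^{-E/\epsilon}\Lambda^C$. By Eq.(\ref{var}), it is independent of $\Lambda$ if
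\[
E\,\frac{\partial\epsilon^{-1}}{\partial\log\Lambda}+\frac1\epsilon\Big(\frac{\partial\alpha}{\partial\log\Lambda},l\Big)=C .
\]
Comparing with Eq.(\ref{C}), we recover the usual running of $\epsilon$, and we find
\begin{equation}\label{flow}
\frac{\partial\alpha}{\partial\log\Lambda}=\epsilon\,X(\alpha)+O(\epsilon^2),\qquad
X(\alpha)=\sum_{\rho\in\Phi_\alpha}v\big(\rho(\alpha)\big)\,\rho .
\end{equation}
For $SU(N)$, in terms of the eigenvalues of $\alpha$, this reads
\[
\frac{\partial\alpha_i}{\partial\log\Lambda}=\frac{g^2}{8\pi^2}\sum_j v(\alpha_i-\alpha_j)+O(g^4),
\]
where $v$ is extended with period one and set to zero at the integers.

We introduce the potential
\begin{equation}
V(\alpha)=\sum_{\rho>0}U\big(\rho(\alpha)\big),\qquad U(x)=x(1-x)+\frac16x^2(1-x)^2 ,
\end{equation}
with $U$ extended periodically from $[0,1]$. Then $U$ is even, $U'=v$ on $(0,1)$, and $V$ is invariant under the affine Weyl group.

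On each face, $X$ is tangent to the face and is the gradient of $V$. To see this, fix $p\in\mathcal A$ and let $V_p$ be the part of $V$ that comes from $\Phi_p$. It is a polynomial near $p$, and $X(p)=\nabla V_p(p)$. It is invariant under the reflections in the walls through $p$, because these permute, up to sign, the roots that take non-integer values at $p$. Hence its gradient at a point of the face of $p$ is fixed by these reflections, and so it is tangent to that face. The other terms of $V$ vanish on the face.

Everything that follows rests on two estimates. The first is a bound on the Hessian. On $(0,1)$ we have $-U''=\frac53+2x(1-x)$, which lies between $\frac53$ and $\frac{13}6$. A vector $\xi$ tangent to the face of $\alpha$ is annihilated by the positive roots outside $\Phi_\alpha$. So Eq.(\ref{kill}) gives, on every face,
\begin{equation}\label{hess}
\frac53\,h\,|\xi|^2\ \le\ -\,\mathrm{Hess}\,V(\xi,\xi)\ \le\ \frac{13}6\,h\,|\xi|^2 .
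\end{equation}

The second estimate describes the approach to a smaller face. Let $\alpha\in\mathcal A$ be close to $p$, and let $\xi$ be the component of $\alpha-p$ normal to the face of $p$. The normal component of $\nabla V_p$ vanishes on that face, so $(\xi,\nabla V_p)=O(|\xi|^2)$. Each positive root outside $\Phi_p$ contributes $|\rho(\xi)|\,v(|\rho(\xi)|)$ to $(\xi,X)$, because $v(1-x)=-v(x)$. These roots span the normal space and $v(0)=1$. Therefore, for some $c_p>0$ and all $\alpha$ close enough to $p$,
\begin{equation}\label{wall}
\big(\xi,X(\alpha)\big)=\sum_{\rho>0,\ \rho\notin\Phi_p}|\rho(\xi)|+O(|\xi|^2)\ \ge\ c_p\,|\xi| .
\end{equation}

It follows that each face $\mathcal F$ contains exactly one zero $p_{\mathcal F}$ of $X$, so that there are $2^{\mathrm{rk}\,G+1}-1$ fixed points in all. Indeed, $V$ has a maximum on the closure of $\mathcal F$. The maximum is not on the boundary, since by Eq.(\ref{wall}) $V$ increases when we enter $\mathcal F$ in a direction normal to a smaller face. By Eq.(\ref{hess}), $V$ is strictly concave on $\mathcal F$, so there is no other critical point.

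Let $\psi_s$ be the flow of $X$ on $\mathcal F$, which runs toward the ultraviolet. It exists for all $s\ge0$. Otherwise an orbit would converge to a boundary point in finite time, whereas Eq.(\ref{wall}) makes $|\xi|$ increase near such a point. Eq.(\ref{hess}) then gives
\begin{equation}\label{uv}
|\psi_s(\alpha)-p_{\mathcal F}|\le e^{-5hs/3}\,|\alpha-p_{\mathcal F}|,\qquad
\|(D\psi_s)^{-1}\|\le e^{13hs/6}.
\end{equation}

\medskip
We can now include all the higher loops. By the power counting of Section 2, $\alpha$ and the surface theta angle are the only marginal couplings on $\Sigma$, and no other operator becomes marginal while $\alpha$ stays in $\mathcal F$. We set the theta angles to zero. In any perturbative scheme the renormalization group then has the form
\begin{equation}\label{all}
\frac{\partial\epsilon}{\partial\log\Lambda}=-\epsilon^2(b+b_1\epsilon+\dots),\qquad
\frac{\partial\alpha}{\partial\log\Lambda}=\epsilon\Big(X+\sum_{n\ge1}\epsilon^nX_n\Big),
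\end{equation}
with $b=\frac{11}3h$. Of the vector fields $X_n$ we assume only that they are smooth on $\mathcal F$; they may be singular at its boundary.

Whatever the $b_n$ and $X_n$ are, there is a unique formal series
\[
\alpha_W=\alpha+\sum_{n\ge1}\epsilon^nf_n(\alpha),
\]
with $f_n$ smooth on the whole of $\mathcal F$, such that to all orders
\begin{equation}\label{exact}
\frac{\partial\alpha_W}{\partial\log\Lambda}=\frac{g^2}{8\pi^2}\sum_{\rho\in\Phi_\alpha}v\big(\rho(\alpha_W)\big)\,\rho .
\end{equation}
We call $\alpha_W$ the Wilsonian holonomy.

The proof is by the Poincar\'e-Dulac method \cite{Ar}, which was applied to operator mixing in \cite{B3}. We substitute the series in Eq.(\ref{exact}) and use Eq.(\ref{all}). At order $\epsilon^{n+1}$ we obtain
\begin{equation}\label{hom}
nb\,f_n-[X,f_n]=Y_n,\qquad [X,f]=(Df)X-(DX)f ,
\end{equation}
where $Y_n$ is a smooth vector field determined by the coefficients in Eq.(\ref{all}) and by $f_1,\dots,f_{n-1}$. Let $\psi_s^*Y=(D\psi_s)^{-1}\,Y\circ\psi_s$, and set
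\begin{equation}\label{sol}
f_n=\int_0^\infty e^{-nbs}\,\psi_s^*Y_n\,ds .
\end{equation}
The integral converges by Eq.(\ref{uv}), because every orbit tends to $p_{\mathcal F}$ and
\begin{equation}\label{nonres}
nb\ \ge\ \frac{11}3h\ >\ \frac{13}6h .
\end{equation}

To show that $f_n$ is smooth we use Poincar\'e's theorem \cite{Ar}. It states that an analytic vector field is linear in suitable analytic coordinates near a zero, provided its eigenvalues are real and of one sign, and none of them is a sum of two or more eigenvalues, repetitions allowed. The eigenvalues $-\lambda_i$ of $DX(p_{\mathcal F})$ obey $\frac53h\le\lambda_i\le\frac{13}6h$, and $2\cdot\frac53>\frac{13}6$, so the theorem applies. In the linearizing coordinates $y$,
\[
f_n^i(y)=\int_0^\infty e^{-(nb-\lambda_i)s}\,Y_n^i\big(e^{-\lambda_1s}y_1,e^{-\lambda_2s}y_2,\dots\big)\,ds ,
\]
which can be differentiated any number of times under the integral. Smoothness extends to all of $\mathcal F$ through the identity
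\[
f_n=\int_0^Se^{-nbs}\psi_s^*Y_n\,ds+e^{-nbS}\psi_S^*f_n
\]
with $S$ large.

Since $\partial_s\psi_s^*Y=[X,\psi_s^*Y]$, an integration by parts shows that Eq.(\ref{sol}) solves Eq.(\ref{hom}). The difference $f$ of two solutions obeys $f=e^{-nbs}\psi_s^*f$ for all $s$, and the right-hand side tends to zero by Eqs.(\ref{uv}) and (\ref{nonres}). Hence $f=0$, and the proof is complete.

As in $SUSY$ theories, one-loop exactness refers to a particular definition of the coupling. The existence of such a definition is not automatic. If some $\lambda_i$ were equal to $nb$, the corresponding component of $Y_n(p_{\mathcal F})$ would obstruct Eq.(\ref{hom}). In pure $YM$ theory Eq.(\ref{nonres}) rules this out for every group and every face.

\medskip
We turn to the infrared. With $ds=-\epsilon\,d\log\Lambda$, Eq.(\ref{exact}) becomes the autonomous equation
\begin{equation}\label{semi}
\frac{d\alpha_W}{ds}=-X(\alpha_W).
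\end{equation}
To leading order $s=\frac3{11h}\log(g^2/g_0^2)$, where $g_0$ is the bare coupling. By Eq.(\ref{wall}), an orbit that reaches a smaller face cannot go back to a larger one, so we continue it by Eq.(\ref{semi}) on the smaller face. This defines a semigroup $\varphi_s$, $s\ge0$, on the closed alcove. It is not a group, because distinct orbits merge in finite time.

Every orbit of $\varphi_s$ stops at a fixed point after a finite time. The stable fixed points are exactly the vertices of $\mathcal A$. The orbits that do not end at a vertex start in a set of Lebesgue measure zero.

The proof is as follows. By Eq.(\ref{hess}), as long as an orbit stays in $\mathcal F$ its distance from $p_{\mathcal F}$ grows at least as $e^{5hs/3}$. So $p_{\mathcal F}$ is unstable if $\dim\mathcal F\ge1$, and any other point $\alpha\in\mathcal F$ reaches a smaller face within the time
\begin{equation}
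\frac3{5h}\,\log\frac{\mathrm{diam}\,\mathcal A}{|\alpha-p_{\mathcal F}|}.
\end{equation}
This can happen at most $\mathrm{rk}\,G$ times. If $p$ is a vertex, then $\xi=\alpha-p$ in Eq.(\ref{wall}). Near $p$ the distance $|\alpha-p|$ therefore decreases at speed at least $c_p$, and $p$ is stable.

Suppose finally that an orbit starts in the interior of $\mathcal A$ and ends at $p_{\mathcal F}$, with $\dim\mathcal F\ge1$. It must be at $p_{\mathcal F}$ as soon as it is in $\mathcal F$, and before that it has crossed $M\le\mathrm{rk}\,G-1$ larger faces. On each of them $X$ is the restriction of a polynomial vector field. Running these flows backward from $p_{\mathcal F}$ expresses the initial point as a smooth function of the $M$ times spent in the faces. The image of such a function has measure zero. There are finitely many chains of faces, and the boundary of $\mathcal A$ has measure zero as well. This proves the statement.

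As a consequence, $\varphi_s$ contracts every absolutely continuous distribution of holonomies to a distribution on the vertices. For $SU(N)$ the vertices are the elements of $Z_N$. Multiplication by the center acts on $\mathcal A$ by isometries that preserve $V$ and the Haar measure, and it permutes the vertices transitively. Hence, for the Haar measure $\mu_H$ on conjugacy classes,
\begin{equation}\label{ZN}
\lim_{s\to\infty}(\varphi_s)_*\,\mu_H=\frac1N\sum_{\gamma\in Z_N}\delta_\gamma .
\end{equation}
The sum over $Z_N$ sectors of \cite{B1} thus arises at finite $N$ as the limit of the flow.

This conclusion is special to $SU(N)$. A vertex other than the origin is central only if the corresponding simple root has coefficient one in the highest root, and only for $SU(N)$ are all these coefficients equal to one. Every other simple group has stable non-central surface operators, which are the rigid semisimple ones of \cite{GW2}. For $G_2$, for example, their centralizers are $SU(3)$ and $SO(4)$.

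The non-perturbative assumption announced in the Introduction enters when we identify $\varphi_s$ with the physical flow at the boundary of a face. At a distance of order $g^2$ from a smaller face, the lightest modes form a strongly coupled two-dimensional sigma model on a flag manifold \cite{GW2}. We assume that it develops a mass gap and leaves behind the surface operator of the smaller face. This can fail at special theta angles \cite{OSS}. Eqs.(\ref{wils}), (\ref{flow}) and (\ref{exact}) do not depend on this assumption, and neither do the mathematical properties of $\varphi_s$.

\medskip
We conclude with the surface operators used in \cite{B1}, whose holonomy has two eigenvalues with multiplicities $k$ and $N-k$. They fill the edges of the alcove, whose endpoints are in $Z_N$. Let $x\in(0,1)$ be the difference of the two eigenvalues of $\alpha_W$. Eq.(\ref{exact}) gives, for every $k$ and $N$,
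\begin{equation}\label{edge}
\frac{\partial x}{\partial\log\Lambda}=\frac{g^2N}{(4\pi)^2}\Big(2-\frac{10}3x-2x^2+\frac43x^3\Big).
\end{equation}
The constant term says that the vortex action $8\pi^2x/g^2$ runs with coefficient $N$ as $x\to0$. This is the one-loop coefficient of the Grassmannian sigma model, and provides one more check. The coefficient $\frac{10}3$ of the linear term is the number that occurs in the renormalization factor $Z$ of \cite{B1}. Here it is a derivative of the beta function of a gauge-invariant parameter.

With $w=(1-2x)^2$, Eq.(\ref{edge}) becomes $dw/ds=\frac N3w(13-w)$. Thus $w/(13-w)$ grows exactly as $e^{13Ns/3}$, which to leading order is $(g^2/g_0^2)^{13/11}$. Starting from any $w_0\ne0$, the holonomy reaches $Z_N$, that is $w=1$, at the coupling
\begin{equation}
g_*^2=g_0^2\,\Big(\frac{13-w_0}{12\,w_0}\Big)^{11/13}.
\end{equation}
In the continuum limit at fixed bare holonomy, $g_0\to0$ and so $g_*\to0$. The whole contraction onto $Z_N$ then takes place at arbitrarily weak bulk coupling.

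\end{document}
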